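\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{seccorollary}[lemma]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wt}{\widetilde}

\title{Positive products of Dehn twists that extend over a $3$--manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_1,\dots,C_n$ be simple closed curves in the boundary of a compact oriented $3$--manifold $M$. The curves may cross, but we assume that their algebraic intersection numbers vanish. We prove that the product of the right-handed Dehn twists about them extends over $M$ only if every $C_i$ bounds a disk in $M$. A relative version contains McCullough's disk-or-annulus theorem for disjoint curves. Another consequence extends Smith's signature inequality for Lefschetz fibrations. We also determine when such a product is trivial in the cobordism group of surface homeomorphisms.
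\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a compact oriented $3$--manifold, and write $t_C$ for the right-handed Dehn twist about a simple closed curve $C\subset\partial M$. A \emph{positive word} of length $n$ is a product
\[
w=t_{C_n}\cdots t_{C_1}
\]
together with the list of its \emph{curves} $C_i$, which may cross and may be repeated. We call $w$ \emph{isotropic} if all the algebraic intersection numbers $C_i\cdot C_j$ are zero. We say that $w$ \emph{extends over $M$} if it is the restriction of a homeomorphism of $M$.

McCullough \cite{Mc} determined which products of twists about \emph{disjoint} curves extend, following Oertel \cite{Oe} in the case of handlebodies. Each curve has to bound a disk or cobound an incompressible annulus with another of the curves. Since Dehn twists generate the mapping class group, one cannot expect such a conclusion for arbitrary products. Our first theorem shows that for twists of one sign, disjointness is needed only at the level of homology.

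\begin{theorem}\label{thm:main}
Let $M$ be a compact oriented $3$--manifold and let $w$ be an isotropic positive word on $\partial M$. If some nonzero power of $w$ extends over $M$, then every curve of $w$ bounds a disk in $M$.
\end{theorem}

The converse is clear, so such a word extends only when each of its letters does. There is no condition on geometric intersection numbers or on exponents, and $w$ may be pseudo-Anosov. The theorem applies to every positive word in separating curves, in curves of a planar subsurface, or in meridians of a handlebody. For example, a positive word in the meridians of one side of a Heegaard splitting lies in the Goeritz group exactly when each of its curves bounds a disk on both sides.

Neither hypothesis can be dropped. A twist about an annulus restricts to $t_at_b^{-1}$ on the boundary. If $a$ and $b$ meet once on a torus, then $(t_at_b)^6=1$ extends over any manifold.

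Our second theorem is the relative form, in which annuli reappear. Nothing is assumed about the restriction of the homeomorphism to $S'$.

\begin{theorem}\label{thm:relative}
Let $M$ be a compact oriented $3$--manifold, and let $S$ and $S'$ be disjoint compact subsurfaces of $\partial M$. Suppose that a homeomorphism $h$ of $M$ is the identity on $\partial M-(S\cup S')$ and restricts on $S$ to an isotropic positive word $w$ with curves in $S$. Then either every curve of $w$ bounds a disk in $M$, or there is an incompressible annulus in $M$ with one boundary circle in $S$ and the other in $S'$.
\end{theorem}

Theorem~\ref{thm:main} is the case $S=\partial M$. Theorem~1 of \cite{Mc} is the case in which $S$ is an annulus and $S'$ is a union of annuli, applied to $h$ or to $h^{-1}$.

There is also a statement about all positive words. If $h$ extends $w$, then the mapping torus of $h$ can be glued to the Lefschetz fibration over the disk defined by $w$. This gives a closed $4$--manifold $X(w,h)$.

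\begin{corollary}\label{cor:signature}
Let $w$ be a positive word of length $n$ on $\partial M$, and let $h$ be an extension of $w$ over $M$. Then the signature satisfies $\sigma(X(w,h))\ge -n$, with equality if and only if every curve of $w$ bounds a disk in $M$.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:homology} and~\ref{lem:signature} below, the inequality holds, and equality is equivalent to $w$ being isotropic. In that case the curves bound disks by Theorem~\ref{thm:main}. Conversely, curves that bound disks are isotropic by Lemma~\ref{lem:homology}.
\end{proof}

When $M=F\times I$, $h$ is the identity and the curves lie in one end, $X(w,h)$ is a Lefschetz fibration over the sphere. We then recover Smith's theorem \cite{Sm} that $\sigma+n>0$ if some vanishing cycle is essential, so that the monodromy cannot lie in the Torelli group. In Section~\ref{sec:applications} we use Theorem~\ref{thm:main} to decide when an isotropic positive word extends over \emph{some} $3$--manifold, that is, when it vanishes in Bonahon's cobordism group \cite{Bo}.

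Earlier criteria for extension beyond the disjoint case are of a different kind. Casson and Long \cite{CL} and Agol and Ren \cite{AR} give algorithms for finding compressions of a homeomorphism. Biringer, Johnson and Minsky \cite{BJM} and Biringer and Lecuire \cite{BL} use laminations to characterize when a power extends over some subcompression body. Baykur and Hirose \cite{BH} study Lefschetz fibrations whose whole monodromy lies in a handlebody group, whereas here only the product of the twists is assumed to extend.

The proof rests on the multiplicativity of the signature under finite covers. Extracting information about extensions from covers of this kind is in the tradition of Casson and Gordon \cite{CG}, and our handle computation of the signature is of the type used by Ozbagci \cite{Oz}. Section~\ref{sec:covers} shows that whenever all the curves lift to a finite cover of $M$, their lifts are rationally null-homologous. This is enough for handlebodies, but a general $M$ may have few covers in which the curves are known to lift. Section~\ref{sec:cbodies} constructs sufficiently many covers of a simpler manifold, made from a compression body and an $I$--bundle. Section~\ref{sec:proof} reduces Theorem~\ref{thm:relative} to that case.

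One important use of \cite{Mc} has been in work on the cosmetic crossing conjecture. We do not settle that conjecture. Corollary~\ref{cor:crossing} proves only the case in which the equivalence of knots carries a Seifert surface to its twisted copy by a periodic map.

\section{Signatures and finite covers}\label{sec:covers}

Manifolds are compact and oriented, but need not be connected. We take homeomorphisms to be smooth when building $4$--manifolds. Fix the sign of the intersection pairing so that $t_C(x)=x+(x\cdot C)C$ in homology. An isotropic positive word then acts by $w(x)=x+\sum_i(x\cdot C_i)C_i$, so
\begin{equation}\label{eq:squares}
x\cdot w(x)=\sum_i (x\cdot C_i)^2 .
\end{equation}

\begin{lemma}\label{lem:homology}
Let $w$ be a positive word that extends over $M$. Then $w$ is isotropic if and only if all its curves are zero in $H_1(M;\Q)$.
\end{lemma}

\begin{proof}
The kernel $L$ of $H_1(\partial M;\Q)\to H_1(M;\Q)$ is Lagrangian, which gives one implication. Suppose that $w$ is isotropic. Since $w$ preserves $L$, the left side of \eqref{eq:squares} vanishes for $x\in L$. Hence each $C_i$ lies in $L^\perp=L$.
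\end{proof}

Let $Z$ be obtained from $\partial M\times D^2$ by attaching $2$--handles along the curves $C_i\times\{p_i\}$, where $p_1,\dots,p_n$ are successive points of $\partial D^2$, with framing $-1$ relative to the fiber. Then $\partial Z$ is the mapping torus of $w$ \cite[Section~8.2]{GS}. Given an extension $h$ of $w$, we define $X(w,h)$ to be the union of $Z$ and the mapping torus of $h$, oriented compatibly with $Z$.

\begin{lemma}\label{lem:signature}
If $w$ has length $n$, then $\sigma(X(w,h))\ge -n$. Equality holds if and only if all the curves of $w$ are zero in $H_1(M;\Q)$.
\end{lemma}

\begin{proof}
Cut the mapping torus of $h$ along two fibers into two copies of $M\times I$, one of which is glued to $Z$ over an arc of $\partial D^2$ that contains no $p_i$. Let $X_1$ be the union of this copy with $Z$. We can regard $\partial M\times D^2$ as a collar, so $X_1$ is $M\times I$ with $2$--handles attached along curves $C_i\times\{s_i\}\subset\partial M\times I$, at distinct levels $s_i$. The other copy of $M\times I$ has zero intersection form. By Novikov additivity, $\sigma(X(w,h))=\sigma(X_1)$.

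Consider the exact sequence
\[
H_2(M\times I;\Q)\longrightarrow H_2(X_1;\Q)\longrightarrow \Q^n\xrightarrow{\ \partial\ } H_1(M;\Q),
\]
in which $\partial$ sends the $i$th basis vector to $[C_i]$. The image of the first map is carried by $\partial X_1$, so it lies in the radical of the intersection form. The rank of the form is therefore at most $\dim\ker\partial$. This proves the inequality, and shows that equality forces $\partial=0$.

If $\partial=0$, cap the core of the $i$th handle with a rational $2$--chain in $M\times\{s_i\}$. The resulting $n$ cycles are disjoint. Pushing in the $I$ direction gives the fiber framing, so each cycle has square $-1$. Hence $\sigma(X_1)=-n$.
\end{proof}

By a \emph{cover} we will mean a covering map with a constant finite number of sheets. A cover $\wt M\to M$ is \emph{admissible} for $w$ if every component of the preimage of every $C_i$ maps homeomorphically to $C_i$. In that case $t_{C_i}$ lifts to the product of the twists about the lifts of $C_i$. So $w$ lifts to a positive word $\wt w$, whose curves are all the lifts of the curves of $w$.

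\begin{proposition}\label{prop:lifting}
Let $h$ be an extension over $M$ of an isotropic positive word $w$, and let $\wt M\to M$ be an admissible cover. Then for some $k>0$, the map $h^k$ has a lift $\wt h$ that extends $\wt w^{\,k}$. The word $\wt w$ is isotropic, and its curves are zero in $H_1(\wt M;\Q)$.
\end{proposition}

\begin{proof}
Let $d$ be the number of sheets. Pulling back by $h$ permutes the finitely many isomorphism classes of $d$--sheeted covers, so some $h^k$ has a lift $\wt h$. On $\partial\wt M$ we have $\wt h=\delta\wt w^{\,k}$ for a covering automorphism $\delta$ of $\partial \wt M\to\partial M$. This $\delta$ has finite order, and it commutes with the lift of each $t_{C_i}$. Replacing $k$ by a multiple, we may assume that $\delta=1$.

Now $X(\wt w^{\,k},\wt h)$ is a $d$--sheeted cover of $X(w^k,h^k)$: admissibility says that the cover extends over the $2$--handles, and $\wt h$ extends it over the mapping torus. By Lemmas~\ref{lem:homology} and~\ref{lem:signature}, the signature of $X(w^k,h^k)$ is $-kn$. Signature is multiplicative under finite covers of closed manifolds, so $X(\wt w^{\,k},\wt h)$ has signature $-dkn$. Since $\wt w^{\,k}$ has length $dkn$, the same two lemmas finish the proof.
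\end{proof}

For a finitely generated group $\pi$, put $\pi^{(0)}=\pi$, and let $\pi^{(k+1)}$ be the kernel of $\pi^{(k)}\to H_1(\pi^{(k)};\Z/2)$. Equivalently, $\pi^{(k+1)}$ is generated by the squares of elements of $\pi^{(k)}$. These are normal subgroups of finite index. If $\pi$ is residually a finite $2$--group, their intersection is trivial.

\begin{lemma}\label{lem:graph}
Let $w$ be an isotropic positive word that extends over $M$, and let $\varphi\colon M\to\Gamma$ be a map to a finite connected graph. Then each $\varphi(C_i)$ is null-homotopic. In particular, every cover pulled back from $\Gamma$ is admissible.
\end{lemma}

\begin{proof}
Put $\pi=\pi_1(\Gamma)$, and suppose that all the $\varphi(C_i)$ lie in $\pi^{(k)}$. The pullback of the corresponding cover $\Gamma_k\to\Gamma$ is then admissible. By Proposition~\ref{prop:lifting}, the lifts of the $\varphi(C_i)$ are zero in $H_1(\Gamma_k;\Q)$. As $H_1(\Gamma_k;\Z)$ is torsion-free, all the $\varphi(C_i)$ lie in $\pi^{(k+1)}$. Free groups are residually finite $2$--groups, so the lemma follows by induction.
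\end{proof}

Applied to a homotopy equivalence, the lemma already gives Theorem~\ref{thm:main} for handlebodies.

\section{Compression bodies}\label{sec:cbodies}

In this section a \emph{compression body} $V$ is obtained from $F\times I$ and some $3$--balls by attaching $1$--handles away from $F\times\{0\}$. Here $F$ is a closed surface with no sphere components, possibly empty. We call $F=F\times\{0\}$ the interior boundary, and $\Sigma=\partial V-F$ the exterior boundary. The group $H_1(V;\Z)$ is torsion-free, $H_1(\Sigma;\Z)$ maps onto it, and $H_1(F;\Z/2)\to H_1(V;\Z/2)$ is injective. The fundamental group of each component of $V$ is a free product of a free group and closed orientable surface groups. It is therefore residually a finite $2$--group \cite{Ba,Gr}.

Call a homeomorphism $g$ of $F$ \emph{symmetric} if there are a compact subsurface $B\subset F$, with no contractible boundary circle, and a fixed-point-free orientation-reversing involution $\tau$ of $B$, such that
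\begin{enumerate}
\item $g$ is the identity outside $B$ and near $\partial B$, and
\item $g$ preserves each component of $B$ and commutes with $\tau$ on $B$.
\end{enumerate}

\begin{proposition}\label{prop:cbody}
Let $h$ be a homeomorphism of a compression body $V$ that restricts to an isotropic positive word $w$ on $\Sigma$ and to a symmetric homeomorphism $g$ on $F$. Then every curve of $w$ is null-homotopic in $V$.
\end{proposition}

The proof occupies the rest of this section. Let $E$ be the mapping cylinder of $B\to B/\tau$. It is an $I$--bundle with horizontal boundary $B$, and $N=V\cup_BE$ is an oriented $3$--manifold. Extend $h$ over $E$ by the bundle map that $g$ induces. Then $h$ is the identity on $\partial N-\Sigma$, so $w$ extends over $N$. We call $N$, with all of this structure, a \emph{model}.

Replacing $h$ by a positive power gives another model with the same curves. By Proposition~\ref{prop:lifting}, an admissible cover $\wt N$ of a model is again a model, whose homeomorphism is a lift of a power of $h$ and whose word is a power of $\wt w$. Indeed, that lift is the identity on $\partial\wt N-\wt\Sigma$ and preserves the $I$--fibration of $\wt E$, and a further power of it preserves each component of $\wt B$.

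The \emph{pieces} of a model are the components of $B$ and of $\overline{F-B}$. No piece is a disk. Let $G$ be the graph with a vertex for each piece and an edge for each circle of $\partial B$. It is bipartite, so it has no loops. A \emph{leaf} is a vertex of valence one. An orientation-reversing homeomorphism of a circle has a fixed point, so $\tau$ preserves no circle of $\partial B$.

\begin{lemma}\label{lem:leaves}
Every model has an admissible cover whose graph has no leaves.
\end{lemma}

\begin{proof}
Take the regular cover with group $A=(H_1(N;\Z)/\text{torsion})\otimes\Z/2$ determined by the natural map $H_1(N;\Z)\to A$. It is admissible by Lemma~\ref{lem:homology}. Only a piece over a leaf can be a leaf.

Let $P$ be a leaf. It has positive genus, so it contains curves $b$ and $b'$ that meet once. If $P$ is not in $B$, then $b$ is one end of a vertical annulus in $V$ running to $\Sigma$, and this annulus is properly embedded in $N$. If $P\subset B$, then $\tau(P)\neq P$. In this case the vertical annuli in $V$ over $b$ and $\tau(b)$, together with the vertical annulus joining them in $E$, form a properly embedded annulus in $N$. In both cases the annulus meets $b'$ once, so $b'$ is nonzero in $A$. On the other hand $\partial P$ is zero in $A$. Therefore each piece over $P$ has at least two boundary circles.
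\end{proof}

A \emph{turn} of $G$ is an ordered pair of distinct edges at a common vertex. A \emph{circuit} is an immersed oriented circle in $G$, that is, a cyclic sequence of consecutive turns. An \emph{elevation} of a circuit to a cover of $G$ is a component of its pullback.

\begin{lemma}\label{lem:circuits}
Suppose that $G$ has no leaves. There are circuits $\ell_1,\dots,\ell_m$ with positive weights $c_1,\dots,c_m$, and an admissible cover $\wt N\to N$, with the following properties.
\begin{enumerate}
\item Every embedded oriented circle in $G$ is one of the $\ell_j$.
\item At a vertex of valence $d$, each turn is made by the $\ell_j$ with total weight $1/(d-1)$.
\item Each piece of $\wt N$ maps homeomorphically to a piece of $N$, the graph $\wt G$ is a cover of $G$, and every elevation of every $\ell_j$ to $\wt G$ is embedded.
\end{enumerate}
\end{lemma}

\begin{proof}
Form a directed graph whose vertices are the oriented edges of $G$ and whose arrows are the turns. Give each turn at a vertex of valence $d$ the weight $1/(d-1)$. The total weight entering each oriented edge is $1$, and so is the total weight leaving it. Thus the weights form a strictly positive circulation. After subtracting a small positive multiple of each embedded oriented circle of $G$, we still have a nonnegative circulation, and this is a nonnegative combination of directed cycles. That proves (1) and (2).

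There is a map $F\to G$ that sends a thin annulus beside each circle of $\partial B$, on the side away from $B$, to the corresponding edge, and sends the rest of each piece to its vertex. Enlarge $G$ to a finite connected graph $\Gamma$. The map extends over $V$, which is built from $F\times I$ with $0$-- and $1$--handles. It extends over $E$ because it is constant on each component of $B$. We obtain $\varphi\colon N\to\Gamma$, null-homotopic on each piece.

An immersion of a finite graph in $\Gamma$ lifts to an embedding in some finite cover \cite[Theorem~6.1]{St}. Choose such a cover for each $\ell_j$, and then a connected regular cover $\wt\Gamma$ that factors through all of them. One elevation of $\ell_j$ to $\wt\Gamma$ is embedded, and the others are its translates. The pullback of $\wt\Gamma$ by $\varphi$ is admissible by Lemma~\ref{lem:graph}, and its graph is the preimage of $G$. This gives (3).
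\end{proof}

Lemma~\ref{lem:homology} tells us that the curves are rationally null-homologous in $N$. The next lemma, which is the main step, improves $N$ to $V$.

\begin{lemma}\label{lem:null}
If the graph of a model has no leaves, then every curve of $w$ is null-homologous in $V$.
\end{lemma}

\begin{proof}
We use rational coefficients, which is enough since $H_1(V;\Z)$ is torsion-free. Orient $F$ oppositely to the boundary orientation. The pairs $(y,x)\in H_1(\Sigma)\oplus H_1(F)$ with $y$ homologous to $x$ in $V$ form a Lagrangian subspace $\Lambda$. It is invariant under $(w,g)$, and every $x$ occurs in some pair. For $(y,x)\in\Lambda$, equation \eqref{eq:squares} gives
\begin{equation}\label{eq:Q}
Q(x):=x\cdot g(x)=y\cdot w(y)=\sum_i(y\cdot C_i)^2 .
\end{equation}
So in every model, $Q$ is a positive semidefinite quadratic form on $H_1(F)$. If $Q=0$, then $(C_i,0)$ lies in $\Lambda^\perp=\Lambda$, which means that $C_i$ is null-homologous in $V$. It therefore suffices to show that $Q$ vanishes on a spanning set of $H_1(F)$.

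Take the circuits and the cover given by Lemma~\ref{lem:circuits}. After replacing $h$ by a power, we may assume that the homeomorphism of the model $\wt N$ is a lift of $h$ itself.

First let $x$ be carried by a piece $P$. If $P$ is not in $B$, then $g(x)=x$ and $Q(x)=0$. If $P\subset B$, then $Q(\tau x)=-Q(x)$, because $\tau$ commutes with $g$ and reverses orientation. Both numbers are nonnegative, so again $Q(x)=0$.

For a piece $P$ and a class $a\in H_1(P,\partial P)$, the difference $g(a)-a$ is a well-defined element of $H_1(P)$, since $g$ is the identity on $\partial P$. Put $q(a)=a\cdot(g(a)-a)$. Then $q=0$ on the pieces outside $B$, and $q(\tau a)=-q(a)$ on the pieces in $B$. For $x\in H_1(F)$ we have
\begin{equation}\label{eq:local}
Q(x)=\sum_P q(x|_P).
\end{equation}
For each turn $(e,e')$ at a piece $P$, choose the class $a(e,e')$ of an arc in $P$ from the circle $e$ to the circle $e'$. Since $\tau$ acts freely on the turns at the pieces in $B$, we can arrange that $a(\tau e,\tau e')=\tau a(e,e')$ there. For a circuit $\ell$, let $q(\ell)$ be the sum of the numbers $q(a(e,e'))$ over its turns, counted with multiplicity.

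If $\ell$ is embedded, its arcs can be joined along $\partial B$ to give a class $x_\ell\in H_1(F)$, and $Q(x_\ell)=q(\ell)$ by \eqref{eq:local}. These classes span $H_1(F)$ together with the classes carried by pieces, because $H_1(F)$ modulo the latter is $H_1(G)$. By Lemma~\ref{lem:circuits}(1), it remains to prove that $q(\ell_j)=0$ for all $j$.

An elevation of $\ell_j$ is an embedded circle of $\wt G$, running $r\geq1$ times around $\ell_j$. On each piece along it, the lift of $g$ is a copy of $g$. The lifts of our arcs therefore give a class in $H_1(\wt F)$ on which the form $Q$ of the model $\wt N$ takes the value $r\,q(\ell_j)$. By \eqref{eq:Q} for $\wt N$, we get $q(\ell_j)\ge0$. On the other hand, Lemma~\ref{lem:circuits}(2) gives
\[
\sum_j c_j\,q(\ell_j)=\sum_{P}\ \sum_{(e,e')\text{ at }P}\frac{q(a(e,e'))}{d_P-1},
\]
where $d_P$ is the valence of $P$. The right side is zero, since $\tau$ preserves valence and changes the sign of $q$. All the $c_j$ are positive, so every $q(\ell_j)$ is zero.
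\end{proof}

\begin{lemma}\label{lem:deeper}
Every model $N$ has an admissible cover $\wt N$ with the following property: if a component $\wt V_0$ of $\wt V$ covers the component $V_0$ of $V$, then $\pi_1(\wt V_0)\subset\pi_1(V_0)^{(1)}$.
\end{lemma}

\begin{proof}
A composition of admissible covers is admissible. So we may first replace $N$ by the cover of Lemma~\ref{lem:leaves}, and then by the cover of Lemma~\ref{lem:circuits}. Now $G$ has no leaves, and every turn of $G$ lies on an embedded circle. By Lemma~\ref{lem:null}, the curves of $w$ are null-homologous in $V$.

Let $P$ be a piece. The condition on turns implies that all of $\partial P$ lies in a single component of $\overline{F-P}$. Hence $H_1(P;\Z/2)\to H_1(F;\Z/2)$ is injective, and so is
\begin{equation}\label{eq:inject}
H_1(P;\Z/2)\longrightarrow A=H_1(V;\Z/2).
\end{equation}
Let $V'\to V$ be the regular cover with group $A$ determined by the natural map. Its components correspond to the subgroups $\pi_1(V_0)^{(1)}$, and all the curves of $w$ lift to it.

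By \eqref{eq:inject}, the preimage of $P$ in $V'$ consists of $|A|/|H_1(P;\Z/2)|$ copies of the cover corresponding to $\pi_1(P)^{(1)}$. This description is the same for $P$ and $\tau(P)$. So $\tau$ lifts to a homeomorphism $\tau'$ of the preimage $B'$ of $B$, though $\tau'$ need not be an involution. Put $\wt V=V'\times\{0,1\}$ and $\wt B=B'\times\{0,1\}$, and define
\[
\wt\tau(x,0)=(\tau'(x),1),\qquad \wt\tau(x,1)=((\tau')^{-1}(x),0).
\]
This is a fixed-point-free involution of $\wt B$ that covers $\tau$. The mapping cylinder $\wt E$ of $\wt B\to\wt B/\wt\tau$ therefore covers $E$, and $\wt N=\wt V\cup\wt E$ is the required cover of $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cbody}]
Let $C$ be a curve of $w$, and let $\pi$ be the fundamental group of the component of $V$ that contains it. If $H$ is a subgroup of $\pi^{(k)}$, then $H^{(1)}\subset\pi^{(k+1)}$. So $k$ applications of Lemma~\ref{lem:deeper} give an admissible cover in which every component of $\wt V$ over this component of $V$ has its fundamental group in $\pi^{(k)}$. The curve $C$ lifts to this cover, so $C\in\pi^{(k)}$. This holds for all $k$, and $\pi$ is residually a finite $2$--group. Hence $C$ is trivial in $\pi$.
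\end{proof}

\section{Proof of Theorem~\ref{thm:relative}}\label{sec:proof}

Assume that no incompressible annulus joins $S$ to $S'$. We will reduce to Proposition~\ref{prop:cbody}. Since $w$ and its positive powers have the same curves, we may replace $h$ by a positive power whenever we wish.

We first make $M$ irreducible. Curves in sphere components of $\partial M$ bound disks, so we cap those components with balls. Fix a component of $S$. Write the component of $M$ containing it as $M_1\#M_2$, where $M_1$ is irreducible and contains the chosen component of $S$ in its boundary. Then $h$ preserves a component of $\partial M_1$. By the second lemma of \cite[Section~1]{Mc}, there is a homeomorphism $j$, equal to the identity on $\partial M$, such that $jh$ preserves the sum sphere. So the restriction of $h$ to $\partial M_1$ extends over $M_1$. Disks and incompressible annuli in $M_1$ give disks and incompressible annuli in $M$. Thus we may assume that $M$ is irreducible.

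Next we use the characteristic compression body of $S\cup S'$. This is a submanifold of $M$ with incompressible frontier, obtained from a collar $(S\cup S')\times I$ by attaching $2$--handles along $(S\cup S')\times\{1\}$ and filling the resulting spheres with balls. It meets $\partial M$ in $S\cup S'$ and the annuli $\partial(S\cup S')\times I$, and it is unique up to isotopy. For closed surfaces this is Bonahon's theorem \cite[Theorem~2.1]{Bo}; for subsurfaces see \cite[Chapter~3]{CM} and \cite[Fact~2.4]{BL}.

Let $V$ and $V'$ be its parts containing $S$ and $S'$, and let $F$ and $F'$ be their frontiers. By uniqueness, we may assume that $h$ preserves $V$ and $V'$, without changing $h$ on $\partial M$. The manifold $M_0=\overline{M-(V\cup V')}$ is irreducible, and its components are $\pi_1$--injective in $M$. Its boundary is $F\cup F'\cup U$, where $U\subset\partial M$ and $h$ is the identity on $U$. We may assume that $h$ preserves each component of $M_0$.

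In order to keep track of twisting along $\partial F$, we give $M_0$ a boundary pattern in the sense of Johannson \cite{Jo}. Its faces are the components of $F\cup F'$ and the $2$--cells dual to the barycentric subdivision of a triangulation of $U$. This subdivision is a flag complex, and $\partial U$ is a full subcomplex. Consequently, a simple loop that crosses the edges of the pattern at most three times is either a small loop about a point of $U$, or lies in one component of $F\cup F'$ apart from a short arc parallel into the boundary of that component. As $F\cup F'$ is incompressible, the pattern is complete and useful. An isotopy that preserves the pattern fixes its vertices, so its restriction to $F$ can be taken relative to $\partial F$.

We need three results from \cite{Jo} about Haken manifolds with such patterns.
\begin{itemize}
\item Dehn twists about essential annuli and tori generate a subgroup of finite index in the mapping class group (Corollary~27.6).
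\item Every essential annulus is isotopic into the characteristic submanifold, whose components are $\pi_1$--injective $I$--bundles and Seifert fibered spaces (Corollary~10.10).
\item In such a component, an essential annulus is isotopic to a vertical or a horizontal one (Proposition~5.6).
\end{itemize}
Twists about tori do not affect the boundary. So after passing to a power, $h$ agrees on $\partial M_0$, up to an isotopy preserving the pattern, with a product of twists about essential annuli in the characteristic submanifold.

The faces in $U$ are disks, so these annuli have their boundaries in $F\cup F'$. In an $I$--bundle component their boundaries lie in the horizontal boundary, and they can be made vertical. A horizontal annulus in a Seifert fibered component meets every fiber, so that component has empty frontier and is an $I$--bundle over the torus or the Klein bottle. In this case we use the $I$--bundle structure instead. Hence we may take all the annuli to be vertical.

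None of the annuli joins $F$ to $F'$. Such an annulus could be continued vertically through $V$ and $V'$ to an incompressible annulus joining $S$ to $S'$. We discard the annuli with boundary in $F'$, and use the others to define a subsurface $B\subset F$ and an involution $\tau$.

For each $I$--bundle component containing one of the remaining annuli, put its horizontal boundary in $B$, and let $\tau$ exchange the two ends of each fiber. Twists about vertical annuli are bundle maps, so they commute with $\tau$. In a Seifert fibered component, a twist about a vertical annulus restricts on $F$ to $t_a^mt_b^{-m}$ for two fibers $a$ and $b$. We may move all the fibers that occur to be distinct, and hence disjoint. For each such twist, put annular neighborhoods of $a$ and $b$ in $B$, and let $\tau$ exchange them by an orientation-reversing map that conjugates $t_a$ to $t_b^{-1}$.

Shrink $B$ slightly so that it lies in the interior of $F$. No circle of $\partial B$ is contractible. After an isotopy of $h|_V$ supported near $F$ and fixed on $V\cap\partial M$, the restriction $h|_F$ satisfies conditions (1) and (2) in the definition of a symmetric homeomorphism.

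Finally we close up $S$ and $F$. Let $T$ be a torus with one hole, and attach a copy of $T\times I$ along $\partial T\times I$ to each annulus of $\partial S\times I\subset V$. The result is a compression body $\widehat V$ in the sense of Section~\ref{sec:cbodies}. Extend $h|_V$ by the identity. The extension restricts to $w$ on the exterior boundary of $\widehat V$ and is symmetric on the interior boundary. By Proposition~\ref{prop:cbody}, the curves of $w$ are null-homotopic in $\widehat V$.

Attaching $T\times I$ changes the fundamental group either by an amalgamation over $\Z$ or by a free product with $\Z^2$. So the components of $V$ are $\pi_1$--injective in $\widehat V$, and the curves of $w$ are null-homotopic in $V\subset M$. By Dehn's lemma they bound disks in $M$. This proves Theorem~\ref{thm:relative}, and with it Theorem~\ref{thm:main}.\qed

\section{Cobordisms and crossing changes}\label{sec:applications}

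An orientation-preserving homeomorphism of a closed oriented surface $F$ is \emph{null-cobordant} if it extends over some compact oriented $3$--manifold with boundary $F$. The cobordism classes form a group $\Delta_2$ under disjoint union \cite{Bo}.

\begin{seccorollary}\label{cor:cobordism}
Let $w$ be an isotropic positive word on a closed connected oriented surface $F$ of positive genus. Then $w$ is null-cobordant if and only if all its curves bound disks in a single handlebody with boundary $F$. Otherwise $w$ has infinite order in $\Delta_2$, and no nonzero power of $w$ is null-cobordant. A sum of classes of isotropic positive words is zero in $\Delta_2$ only if each summand is zero.
\end{seccorollary}

\begin{proof}
Suppose that a disjoint union of isotropic positive words $w_j$, on surfaces $F_j$, extends over $M$. The union is itself an isotropic positive word on $\partial M$, so all the curves bound disks in $M$ by Theorem~\ref{thm:main}. The curves of $w_j$ are then null-homotopic in the irreducible summand of $M$ that contains $F_j$, and hence in the characteristic compression body of $F_j$ in that summand. Filling its interior boundary with handlebodies gives a handlebody in which all these curves bound disks. Conversely, $w_j$ extends over any such handlebody. All the assertions follow, by taking the $w_j$ to be the given summands, copies of $w$, or a positive power of $w$.
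\end{proof}

For example, let $F$ have genus at least two. The commutator subgroup of $\pi_1(F)$ is generated by separating simple closed curves \cite[Lemma~A.1]{Pu}, so finitely many of them generate it normally. These cannot all bound disks in one handlebody. Therefore \emph{every} positive word in separating curves that includes them has infinite order in $\Delta_2$, although it lies in the Johnson kernel. Elements of the Torelli group that extend over no handlebody were known before; see Leininger and Reid \cite{LR} and Jorgensen \cite{Jor}.

We end with the application to knots. Let $R$ be a Seifert surface for a knot $K\subset S^3$, let $W=R\times[-1,1]$ be a regular neighborhood of $R=R\times\{0\}$, and let $\alpha$ be a properly embedded arc in $R$. Let $t\colon W\to W$ consist of $q\ne0$ full twists about the disk $\alpha\times[-1,1]$. The knot $\partial\, t(R)$ is obtained from $K$ by a generalized crossing change. Its crossing circle is the boundary $c$ of this disk, pushed out of $W$. The change is \emph{nugatory} if the crossing circle bounds a disk disjoint from $K$.

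The cosmetic crossing conjecture asserts that a crossing change which preserves the oriented knot type is nugatory. See Kalfagianni \cite{Ka} for fibered knots, and Lee \cite{Le} for knots whose branched double covers are L--spaces. The following case needs no hypothesis on $K$.

\begin{seccorollary}\label{cor:crossing}
Suppose that some orientation-preserving homeomorphism of $S^3$ restricts on $R$ to $t\circ f$, where $f$ is an orientation-preserving homeomorphism of $R$ with a nonzero power freely isotopic to the identity. Then the crossing change is nugatory.
\end{seccorollary}

\begin{proof}
By uniqueness of regular neighborhoods, we may assume that the homeomorphism restricts on $W$ to $t\circ\bar f$, where $\bar f=f\times\mathrm{id}$. It then preserves $M=\overline{S^3-W}$, and restricts on $\partial M$ to $t_c^{\,p}\bar f$ with $p=\pm q$. If $f^m$ is isotopic to the identity, with $m>0$, then the $m$th power of this restriction is isotopic to
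\[
t_{c}^{\,p}\;t_{\bar f(c)}^{\,p}\cdots t_{\bar f^{m-1}(c)}^{\,p}.
\]
All these curves bound disks in $W$, so this product or its inverse is an isotropic positive word. By Theorem~\ref{thm:main}, $c$ bounds a disk in $M$. Pushing the disk into the interior of $M$ shows that the crossing change is nugatory.
\end{proof}

The argument does not apply when $f$ has infinite order, or when the equivalence of the two knots fails to carry $R$ to $t(R)$.

\end{document}
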